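\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inv}{inv}

\newcommand{\bA}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfR}{\mathbf R}
\newcommand{\g}{\mathfrak g}
\newcommand{\tm}{\times}
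\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Short proofs of two product theorems]{Short proofs of the product theorems for
 Brauer groups and Brauer-Manin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of the two theorems of Lv on the Brauer group and the Brauer-Manin
 set of a product of smooth varieties, using neither universal torsors nor the projective
 case due to Skorobogatov and Zarhin.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
Let $X$ and $Y$ be smooth geometrically integral varieties over a field $k$. Write
 $\Br X=H^2_{\text{\'et}}(X,\bfG_m)$ and, when $k$ is a number field, write
 $X(\bA_k)^{\Br X}$ for the set of adelic points orthogonal to $\Br X$.
The product $X\tm Y$ may carry Brauer classes that do not come from the factors. One wants
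 to know how many there are, and whether they impose new conditions on adelic points.

Skorobogatov and Zarhin \cite[Thms. B, C]{SZ14} answered both questions for projective
 varieties, and Lv \cite{Lv} removed the projectivity assumption. The answers are as follows.
If $k$ is finitely generated over $\QQ$, and $(X\tm Y)(k)\neq\emptyset$ or
 $H^3(k,\ol k^\tm)=0$, then $\Br X\oplus\Br Y\ra\Br(X\tm Y)$ has finite cokernel.
If $k$ is a number field, then
\[
(X\tm Y)(\bA_k)^{\Br(X\tm Y)}=X(\bA_k)^{\Br X}\tm Y(\bA_k)^{\Br Y}.
\]

This note gives simpler proofs of both statements. The first is Theorem \ref{thm_cok},
 where the quasi-projectivity assumed in \cite{Lv} is not needed. The second is Theorem
 \ref{thm_bm}. It follows at once from a more precise fact, Proposition \ref{prop_slice}:
 if $x\in X(\bA_k)^{\Br X}$ and $\alpha\in\Br(X\tm Y)$, then the classes
 $\alpha(x_v,-)\in\Br Y_{k_v}$ all come from a single element of $\Br Y$, as they would if $x$
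 were a rational point.

The proofs of Theorem \ref{thm_bm} in \cite{SZ14,Lv} find generators for
 $H^2(X\tm Y,\mu_n)$. They need universal torsors of $n$-torsion, whose existence comes from
 descent theory \cite{HaSk}, a K\"unneth formula in degree two together with its
 compatibility with the cup product of these torsors, a comparison of three spectral sequences,
 and an evaluation of the cup product at adelic points.
The extensions to stacks \cite{LW} and to zero-cycles \cite{ILZ} take the same route.
Harpaz and Schlank \cite[Cor. 1.3]{HS} obtained the analogue for the \'etale Brauer-Manin set
 by \'etale homotopy.

Our proof of Theorem \ref{thm_bm} does not compute $H^2(X\tm Y,\mu_n)$.
Evaluation at an adelic point is a morphism from the complex
 $\tau_{\le2}\bfR\Gamma(\ol X,\mu_n)$ to the Galois module of id\`eles.
For a Brauer-Manin point, Tate's duality for finite modules and the four lemma show that this
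 morphism vanishes in the id\`ele class group. It therefore lifts to $\ol k^\tm$, and the lift
 can be pulled back to $Y$. Besides class field theory and basic \'etale cohomology, the only
 input is the Picard and Brauer groups of the ad\`ele ring.
The closest earlier result is the identification of Brauer-Manin points with homologically
 rational points in \cite[\S10]{HS}. Our Lemma \ref{lem_lift} is a cohomological counterpart
 of it, proved directly. The passage through id\`ele classes is borrowed from Tate's proof of
 the Poitou-Tate sequence \cite[I.4]{ADT}.

For Theorem \ref{thm_cok}, the proof in \cite{Lv} treats algebraic and transcendental classes
 separately, and relies on \cite[Thm. A]{SZ14} and on the Galois descent theorem of
 Colliot-Th\'el\`ene and Skorobogatov \cite{CTS13}. We use neither result, and instead count
 elements in one Kummer sequence over the ground field. The arithmetic input consists of the
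 theorems of Faltings and Zarhin, as in \cite{SZ14}, and a theorem of Katz and Lang.
The use of base points, of the Leray spectral sequence and of corestriction follows the
 treatment of projective varieties in \cite[\S2]{SZ14} and \cite[\S\S1, 2]{Sk}, and the
 reduction to a bound on the exponent follows \cite{CTS13}.

\smallskip
\noindent\textbf{Notations.}
The field $k$ has characteristic zero, $\ol k$ is an algebraic closure and
 $\g_k=\Gal(\ol k/k)$. Varieties are separated and of finite type, and $\ol X=X_{\ol k}$.
Throughout, $p:X\ra\Spec k$ and $q:Y\ra\Spec k$ are smooth geometrically integral varieties,
 and $Z=X\tm Y$ has projections $p_X$ and $p_Y$.
Recall that the Brauer group of a smooth integral variety is torsion and injects into that of
 any dense open subset \cite[\S3.5]{CTS21}.

Cohomology is \'etale, and $\HH^i$ is hypercohomology. We identify sheaves on $\Spec k$ with
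 discrete $\g_k$-modules and write $\bfD^+(k)$ for their bounded below derived category.
The groups $H^i(\ol X,\mu_n)$ are finite. The smooth base change theorem
 \cite[VI.4.1]{EC} gives
\begin{equation}\label{eq_bc}
q^*\bfR p_*\mu_n\overset{\sim}{\longrightarrow}\bfR p_{Y*}\mu_n,
\end{equation}
 so the Leray spectral sequence of $p_Y$, which is functorial in $Y$, reads
\begin{equation}\label{eq_leray}
E_2^{i,j}=H^i(Y,H^j(\ol X,\mu_n))\Rightarrow H^{i+j}(Z,\mu_n).
\end{equation}

For an abelian group $M$ we put $M/n=M/nM$ and $M^*=\Hom(M,\QQ/\ZZ)$, and $M_n$ is the
 $n$-torsion subgroup. For an abelian variety $A$ we put $A_n=A(\ol k)_n$, and $A^t$ is the dual.

\section{The cokernel of the Brauer groups}\label{sec_cok}
For a contravariant functor $F$ from $k$-varieties to abelian groups, put
\[
\coker(F)=F(Z)/\bigl(p_X^*F(X)+p_Y^*F(Y)\bigr).
\]
We begin by showing that it is enough to bound the exponent of $\coker(\Br)$.

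\begin{lem}\label{lem_exp}
If $Z(k)\neq\emptyset$ or $H^3(k,\ol k^\tm)=0$, then $\coker(\Br)/n$ is finite for all $n\ge1$.
\end{lem}
\begin{proof}
Let $\mu=\bigcup_m\mu_m$. For $V=X,Y,Z$ let $N(V)=\ker(H^2(V,\mu)\ra H^2(\ol V,\mu))$.
The Hochschild-Serre spectral sequence gives a functorial exact sequence
\[
H^2(k,\mu)\ra N(V)\ra H^1(k,H^1(\ol V,\mu))\ra\ker\bigl(H^3(k,\mu)\ra H^3(V,\mu)\bigr).
\]
The last term is zero, because either $V$ has a $k$-point or
 $H^3(k,\mu)=H^3(k,\ol k^\tm)=0$.
Moreover $H^1(\ol Z,\mu)=H^1(\ol X,\mu)\oplus H^1(\ol Y,\mu)$: by \eqref{eq_leray} over $\ol k$,
 restriction to a fibre of $p_Y$ has kernel $H^1(\ol Y,\mu)$, and it is split by $p_X^*$.
Hence $N(X)\oplus N(Y)\ra N(Z)$ is onto.

As $H^2(Z,\mu)\ra\Br Z$ is onto, $\coker(\Br)$ is a quotient of the torsion group
 $T=H^2(Z,\mu)/N(Z)\subseteq H^2(\ol Z,\mu)$.
The group $T_n$ is finite, since $H^2(\ol Z,\mu)_n$ is a quotient of $H^2(\ol Z,\mu_n)$.
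Every finite subgroup $T'\subseteq T$ has $|T'/n|=|T'_n|\le|T_n|$, and so $|T/n|\le|T_n|$.
\end{proof}

Suppose that points $x_0\in X(k)$ and $y_0\in Y(k)$ are given. The maps $e_X(x,y)=(x,y_0)$ and
 $e_Y(x,y)=(x_0,y)$ are commuting idempotent endomorphisms of $Z$.
The projector $(1-e_X^*)(1-e_Y^*)$ of $F(Z)$ has kernel $p_X^*F(X)+p_Y^*F(Y)$. Its image is the
 group $F(Z)_\prim$ of classes that vanish on $X\tm y_0$ and on $x_0\tm Y$.
Thus $\coker(F)\cong F(Z)_\prim$.

Call $X$ \emph{split} if it has a $k$-point and a smooth projective compactification $X^c$ such
 that $\g_k$ acts trivially on $\NS(\ol X^c)$ and on the set of irreducible components of
 $\ol X^c\setminus\ol X$. By Hironaka's theorem and the finite generation of the
 N\'eron-Severi group, a quasi-projective $X$ becomes split over a finite extension of $k$.

\begin{prop}\label{prop_split}
If $k$ is finitely generated over $\QQ$ and $X$, $Y$ are split, then $(\Br Z)_\prim$ is finite.
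\end{prop}
\begin{proof}
Let $A$ and $B$ be the Albanese varieties of $X^c$ and $Y^c$, and let $\rho$ be the rank of the
 free abelian group $\Hom_k(A,B^t)$. Applying the projector to the Kummer sequence gives
\[
0\ra(\Pic Z)_\prim/n\ra H^2(Z,\mu_n)_\prim\ra((\Br Z)_\prim)_n\ra0.
\]
By Lemma \ref{lem_pic} below the first group has order $n^\rho$. By Lemmas \ref{lem_prim} and
 \ref{lem_count} the second has order at most $cn^\rho$, with $c$ independent of $n$.
So the torsion group $(\Br Z)_\prim$ has at most $c$ elements.
\end{proof}

The next three lemmas keep the assumptions and notation of the proposition and its proof.

\begin{lem}\label{lem_pic}
We have $(\Pic Z)_\prim\cong\Hom_k(A,B^t)$.
\end{lem}
\begin{proof}
The restriction $\Pic(X^c\tm Y^c)\ra\Pic Z$ is onto. Its kernel is generated by the prime
 divisors in the boundary, and each of these is pulled back from $X^c$ or $Y^c$. So it is an
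 isomorphism on primitive parts.
A primitive line bundle on $X^c\tm Y^c$ is the same as a morphism from $X^c$ to the Picard
 scheme of $Y^c$ sending $x_0$ to $0$. Such a morphism lands in $B^t$, and corresponds to a
 unique homomorphism $A\ra B^t$.
\end{proof}

For smooth geometrically integral varieties $V$ and $W$, let $\Pi_V=\pi_1(\ol V)^{\mathrm{ab}}$ and
\[
P_n(V,W)=H^1(\ol V,H^1(\ol W,\mu_n))^{\g_k}=\Hom_{\g_k}(\Pi_V,H^1(\ol W,\mu_n)),
\]
 where homomorphisms are continuous. This is the group of equivariant pairings
 $\Pi_V\tm\Pi_W\ra\mu_n$, so $P_n(V,W)\cong P_n(W,V)$.

\begin{lem}\label{lem_prim}
The group $H^2(Z,\mu_n)_\prim$ embeds in $P_n(Y,X)$.
\end{lem}
\begin{proof}
Put $M=H^1(\ol X,\mu_n)$ and use the functoriality of \eqref{eq_leray} for $y_0:\Spec k\ra Y$.
Since $y_0^*$ is injective on $E_2^{0,2}$, a primitive class $\alpha$ maps to zero there. It
 therefore defines $a\in E_2^{1,1}=H^1(Y,M)$, and $y_0^*a=0$. Send $\alpha$ to the image of $a$ in
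 $H^1(\ol Y,M)^{\g_k}$.
If this image is zero, then $a$ comes from $H^1(k,M)$, and $y_0^*a=0$ forces $a=0$. Then $\alpha$
 comes from $H^2(Y,\mu_n)$, and it is zero because it vanishes on $x_0\tm Y$.
\end{proof}

The count rests on three classical theorems, valid for $k$ finitely generated over $\QQ$.
\begin{enumerate}[\upshape (a)]
\item (Katz-Lang \cite[Thm. 1]{KL}) If $V$ is smooth, geometrically integral and has a
 $k$-point, then the group of coinvariants $(\Pi_V)_{\g_k}$ is finite.
\item (Faltings \cite{Fa}) For every prime $\ell$,
 $\Hom_{\g_k}(T_\ell A,T_\ell B^t)=\Hom_k(A,B^t)\otimes\ZZ_\ell$.
\item (Zarhin \cite{Za}, see also \cite[Prop. 3.4]{SZ08}) For almost all primes $\ell$,
 $\Hom_{\g_k}(A_\ell,B^t_\ell)=\Hom_k(A,B^t)/\ell$.
\end{enumerate}

\begin{lem}\label{lem_count}
There is a constant $c$ such that $|P_n(Y,X)|\le cn^\rho$ for all $n\ge1$.
\end{lem}
\begin{proof}
Kummer theory gives exact sequences of $\g_k$-modules
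\begin{gather*}
0\ra A^t_n\ra H^1(\ol X^c,\mu_n)\ra\NS(\ol X^c)_n,\\
0\ra H^1(\ol X^c,\mu_n)\ra H^1(\ol X,\mu_n)\ra\textstyle\bigoplus_D\ZZ/n,
\end{gather*}
 where $D$ runs over the prime divisors in $\ol X^c\setminus\ol X$ and the last map is given by
 the valuations along them. As $X$ is split, the quotient of $H^1(\ol X,\mu_n)$ by
 $A^t_n=H^1(\ol A,\mu_n)$ is a successive extension of at most $r$ cyclic groups with trivial
 action, where $r$ is independent of $n$. For $V$ as in (a), the left exactness of
 $\Hom_{\g_k}(\Pi_V,-)$ then gives
\[
|P_n(V,X)|\le|(\Pi_V)_{\g_k}|^r\,|P_n(V,A)|.
\]
The same argument applies to $Y$ and $B$. Using the first bound with $V=Y$ and the second with
 $V=A$, we find constants $c_1$, $c_2$ with
\[
|P_n(Y,X)|\le c_1|P_n(Y,A)|=c_1|P_n(A,Y)|\le c_2|P_n(A,B)|=c_2|\Hom_{\g_k}(A_n,B^t_n)|.
\]

Now let $\Lambda=\Hom(T_\ell A,T_\ell B^t)$. Then $\Hom_{\g_k}(A_{\ell^i},B^t_{\ell^i})$ is the
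 $\ell^i$-torsion of $(\Lambda\otimes\QQ_\ell/\ZZ_\ell)^{\g_k}$. This last group has the form
 $(\QQ_\ell/\ZZ_\ell)^d\oplus\Phi_\ell$ with $\Phi_\ell$ finite. Its Tate module is
 $\Lambda^{\g_k}$, so $d=\rho$ by (b). By (c), $\Phi_\ell=0$ for almost all $\ell$. Therefore
 $|\Hom_{\g_k}(A_n,B^t_n)|\le n^\rho\prod_\ell|\Phi_\ell|$.
\end{proof}

We can now treat the general case.

\begin{thm}\label{thm_cok}
Let $X$ and $Y$ be smooth geometrically integral varieties over a finitely generated extension
 $k$ of $\QQ$. If $X\tm Y$ has a $k$-point, or if $H^3(k,\ol k^\tm)=0$, then the image of
\[
\Br X\oplus\Br Y\ra\Br(X\tm Y)
\]
 has finite index.
\end{thm}
\begin{proof}
Choose dense affine open subsets $U\subseteq X$ and $V\subseteq Y$, and a finite extension $L/k$
 over which both are split. With base points in $U(L)$ and $V(L)$, the group $(\Br Z_L)_\prim$
 embeds in $\Br((U\tm V)_L)_\prim$, so it is finite by Proposition \ref{prop_split}.
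Restriction and corestriction for $L/k$ commute with $p_X^*$ and $p_Y^*$ \cite[\S3.8]{CTS21}.
Hence multiplication by $[L:k]$ on $\coker(\Br)$ factors through $(\Br Z_L)_\prim$.
Thus $\coker(\Br)$ has finite exponent, and it is finite by Lemma \ref{lem_exp}.
\end{proof}

\begin{rk}
For quasi-projective $X$ and $Y$, an intermediate result of \cite{Lv} says that
 $(\Br\ol X)^{\g_k}\oplus(\Br\ol Y)^{\g_k}\ra(\Br\ol Z)^{\g_k}$ has finite cokernel.
We did not need this, but it can be recovered as in \cite[Cor. 2.3]{Sk}.
With $L$ as above, the cokernel embeds in $((\Br\ol Z)_\prim)^{\g_L}$. This group is finite,
 because $(\Br Z_L)_\prim$ is finite and $\Br Z_L\ra(\Br\ol Z)^{\g_L}$ has finite cokernel
 \cite[Thm. 6.2]{CTS13}.
\end{rk}

\section{The Brauer-Manin set of the product}\label{sec_bm}
In this section $k$ is a number field. We view an adelic point $x=(x_v)$ of $X$ as a
 $k$-morphism $\Spec\bA_k\ra X$ (see \cite[Lem. 2.4]{Ce}).

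\begin{thm}\label{thm_bm}
Any two smooth geometrically integral varieties $X$ and $Y$ over a number field $k$ satisfy
\[
(X\tm Y)(\bA_k)^{\Br(X\tm Y)}=X(\bA_k)^{\Br X}\tm Y(\bA_k)^{\Br Y}.
\]
\end{thm}
\begin{proof}
The inclusion $\subseteq$ holds by functoriality. Let $(x,y)$ lie in the right hand side and let
 $\alpha\in\Br(X\tm Y)$. Take $\beta\in\Br Y$ as in Proposition \ref{prop_slice} below. Then
 $\sum_v\inv_v\alpha(x_v,y_v)=\sum_v\inv_v\beta(y_v)=0$.
\end{proof}

\begin{prop}\label{prop_slice}
Let $x\in X(\bA_k)^{\Br X}$ and $\alpha\in\Br(X\tm Y)$. Then there is $\beta\in\Br Y$ whose
 image in $\Br(\Spec\bA_k\tm Y)$ is $(x\tm\id_Y)^*\alpha$.
\end{prop}

We first recall what is needed from class field theory. Let $J=\varinjlim_L\bA_L^\tm$, where $L$
 runs over the finite extensions of $k$ in $\ol k$, and define the id\`ele class module $C$ by
\begin{equation}\label{eq_JC}
0\ra\ol k^\tm\ra J\ra C\ra0.
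\end{equation}
\begin{enumerate}[\upshape (i)]
\item For any number field $L$ we have $\Pic\bA_L=0$ and $\Br\bA_L=\bigoplus_w\Br L_w$
 \cite[Cor. 2.6, Thm. 2.13]{Ce}.
\item The projections $J\ra(k_v\otimes_k\ol k)^\tm$ identify $H^2(k,J)$ with $\bigoplus_v\Br k_v$.
 There is an isomorphism $\inv:H^2(k,C)\ra\QQ/\ZZ$ whose composite with $H^2(k,J)\ra H^2(k,C)$
 is $\sum_v\inv_v$ \cite[\S\S7, 11]{Ta}.
\item (Tate) For a finite $\g_k$-module $M$, the map $\Ext^r_{\g_k}(M,C)\ra H^{2-r}(k,M)^*$
 given by the Yoneda product and $\inv$ is surjective for $r=0$ and bijective for $r=1,2$
 \cite[Thm. I.4.6]{ADT}.
\item The map $H^3(k,\mu_n)\ra\prod_vH^3(k_v,\mu_n)$ is injective \cite[Thm. I.4.10 (c)]{ADT}.
\end{enumerate}

\begin{lem}\label{lem_dual}
Let $N\in\bfD^+(k)$ have finite cohomology, concentrated in degrees $1$ and $2$. If a morphism
 $N\ra C$ induces zero on $\HH^2(k,-)$, then it is zero.
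\end{lem}
\begin{proof}
The map $\Hom(N,C)\ra\HH^2(k,N)^*$, $\phi\mapsto\inv\circ\HH^2(k,\phi)$, is defined for every
 object of $\bfD^+(k)$ and is natural. Put $M_i=H^i(N)$. The triangle
 $M_1[-1]\ra N\ra M_2[-2]\ra M_1$ thus gives a commutative diagram with exact rows
\[\xymatrix@-2mm{
\Hom_{\g_k}(M_1,C)\ar[r]\ar[d]&\Ext^2_{\g_k}(M_2,C)\ar[r]\ar[d]&\Hom(N,C)\ar[r]\ar[d]
 &\Ext^1_{\g_k}(M_1,C)\ar[d]\\
H^2(k,M_1)^*\ar[r]&H^0(k,M_2)^*\ar[r]&\HH^2(k,N)^*\ar[r]&H^1(k,M_1)^*.
}\]
By (iii), the first vertical map is surjective, and the second and fourth are injective.
The four lemma shows that the third is injective.
\end{proof}

Fix $n\ge1$ and put $K=\tau_{\le2}\bfR p_*\mu_n$. Let $\iota:K\ra\bfR p_*\bfG_m$ be induced by
 $\mu_n\subset\bfG_m$, and let $u:\Spec\bA_k\ra\Spec k$ be the structure morphism.

\begin{lem}\label{lem_lift}
For $x\in X(\bA_k)^{\Br X}$ there is a morphism $s$ in $\bfD^+(k)$ making the following square
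 commute:
\[\xymatrix{
K\ar[r]^-{\iota}\ar[d]_-{s}&\bfR p_*\bfG_m\ar[d]^-{x^*}\\
\ol k^\tm\ar[r]^-{u^*}&\bfR u_*\bfG_m.
}\]
\end{lem}
\begin{proof}
We have $R^iu_*\bfG_m=\varinjlim_LH^i(\bA_L,\bfG_m)$. By (i) this vanishes for $i=1$, and also
 for $i=2$, since finitely many local Brauer classes are killed by a suitable finite extension of
 $L$. So $\tau_{\le2}\bfR u_*\bfG_m=J$, and $x^*\circ\iota$ factors through a morphism
\[
e:K\ra J.
\]
On cohomology modules in degree $0$, it is the diagonal inclusion $\mu_n\subset\ol k^\tm\subset J$.
On $\HH^2(k,-)$, it is the evaluation map
\[
H^2(X,\mu_n)\ra H^2(k,J)=\Br\bA_k=\textstyle\bigoplus_v\Br k_v,\qquad a\mapsto(a(x_v))_v.
\]
We need to lift $e$ to $\ol k^\tm$. By \eqref{eq_JC}, this amounts to showing that the composite
 $\phi:K\ra J\ra C$ is zero.

Put $N=\tau_{\ge1}K$ and consider the triangle $\mu_n\ra K\ra N\ra\mu_n[1]$.
As $\phi$ vanishes on $\mu_n$, it factors through a morphism $\psi:N\ra C$.
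Since $x$ is orthogonal to $\Br X$, (ii) gives $\HH^2(k,\phi)=0$.
Next, as in \cite{SZ14}, evaluation at the points $x_v$ and (iv) show that the composite
 $H^3(k,\mu_n)\ra\HH^3(k,K)\ra H^3(X,\mu_n)$ is injective. So $\HH^2(k,K)\ra\HH^2(k,N)$ is onto,
 and therefore $\HH^2(k,\psi)=0$. By Lemma \ref{lem_dual} we get $\psi=0$, and hence $\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_slice}]
Choose $n\ge1$ with $n\alpha=0$, so that $\alpha$ is the image of some $a\in H^2(X\tm Y,\mu_n)$.
By \eqref{eq_bc} we have $H^2(X\tm Y,\mu_n)=\HH^2(Y,q^*K)$.
For any $k$-scheme $f:S\ra\Spec k$, the base change morphism gives a homomorphism
\[
\HH^2(Y,q^*\bfR f_*\bfG_m)\ra\Br(S\tm Y)
\]
 that is natural in $S$. Apply $\HH^2(Y,q^*-)$ to the square of Lemma \ref{lem_lift}, and compose
 with these homomorphisms for $S=X$, $\Spec k$ and $\Spec\bA_k$. This gives a commutative square
\[\xymatrix{
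H^2(X\tm Y,\mu_n)\ar[r]\ar[d]&\Br(X\tm Y)\ar[d]^-{(x\tm\id_Y)^*}\\
\Br Y\ar[r]&\Br(\Spec\bA_k\tm Y).
}\]
The bottom map is the pullback. The top map is induced by $\mu_n\subset\bfG_m$, because base
 change is natural in the coefficients. The image of $a$ in $\Br Y$ is the required $\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce} K. \v{C}esnavi\v{c}ius, \emph{Poitou-Tate without restrictions on the order},
 Math. Res. Lett. \textbf{22} (2015), 1621--1666.

\bibitem{CTS13} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Descente galoisienne sur
 le groupe de Brauer}, J. reine angew. Math. \textbf{682} (2013), 141--165.

\bibitem{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer-Grothendieck
 group}, Ergeb. Math. Grenzgeb. (3), vol. 71, Springer, 2021.

\bibitem{Fa} G. Faltings, \emph{Complements to Mordell}, Rational points (Bonn, 1983/1984),
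 Vieweg, 1984, pp. 203--227.

\bibitem{HaSk} D. Harari and A. N. Skorobogatov, \emph{Descent theory for open varieties},
 Torsors, \'etale homotopy and applications to rational points, London Math. Soc. Lecture Note
 Ser., vol. 405, Cambridge Univ. Press, 2013, pp. 250--279.

\bibitem{HS} Y. Harpaz and T. M. Schlank, \emph{Homotopy obstructions to rational points},
 Torsors, \'etale homotopy and applications to rational points, London Math. Soc. Lecture Note
 Ser., vol. 405, Cambridge Univ. Press, 2013, pp. 280--413. Numbering as in arXiv:1110.0164.

\bibitem{ILZ} D. Izquierdo, Y. Liang and H. Zhang, \emph{Product of Brauer-Manin obstruction for
 0-cycles over number fields and function fields}, arXiv:2501.02115.

\bibitem{KL} N. M. Katz and S. Lang, \emph{Finiteness theorems in geometric classfield theory},
 Enseign. Math. (2) \textbf{27} (1981), 285--319.

\bibitem{Lv} C. Lv, \emph{A note on the Brauer group and the Brauer-Manin set of a product},
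 arXiv:1909.06531.

\bibitem{LW} C. Lv and H. Wu, \emph{The Brauer-Manin obstruction on algebraic stacks},
 arXiv:2306.14426.

\bibitem{EC} J. S. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

\bibitem{ADT} J. S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem{Sk} A. N. Skorobogatov, \emph{Boundedness of the $p$-primary torsion of the Brauer group
 of products of varieties}, arXiv:2404.19150.

\bibitem{SZ08} A. N. Skorobogatov and Yu. G. Zarhin, \emph{A finiteness theorem for the Brauer
 group of abelian varieties and K3 surfaces}, J. Algebraic Geom. \textbf{17} (2008), 481--502.

\bibitem{SZ14} A. N. Skorobogatov and Yu. G. Zarhin, \emph{The Brauer group and the Brauer-Manin
 set of products of varieties}, J. Eur. Math. Soc. \textbf{16} (2014), 749--768.

\bibitem{Ta} J. Tate, \emph{Global class field theory}, Algebraic number theory
 (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, pp. 162--203.

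\bibitem{Za} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized Abelian varieties over
 number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985),
 309--321.

\end{thebibliography}
\end{document}
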